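\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Fractional Exclusion Statistics and\\ Relativistic Anyons at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\artanh}{\mathop{\rm artanh}}

\begin{document}
\maketitle

\begin{abstract}
To what order, and at which temperatures and densities, do Chern-Simons anyons behave as an ideal gas with fractional exclusion statistics? We compute the pressure of the abelian Chern-Simons-Dirac model through second order in the statistical parameter $\alpha$, for arbitrary temperature, chemical potential and mass $M$. Chen and Ng found an equivalence at first order, for the non-relativistic density at zero mean field. We show that it extends to the full relativistic thermodynamics, with exclusion parameter $\alpha M/\epsilon$ at energy $\epsilon$. At second order we obtain the anyon-anyon and anyon-anti-anyon parameters in closed form, and show that no such parameters reproduce the three-particle term. The non-relativistic second virial coefficient is $\frac14-\frac12\alpha-\frac{13}{12}\alpha^2$, so its first-order value is not exact. With the mean field restored, the known second-order equation of state of non-relativistic anyons follows as a limit.
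\end{abstract}

Two notions of fractional statistics are in use in the plane. {\it Anyons} \cite{anyons} are defined by the phase that accompanies an exchange, which we measure by a parameter $\alpha$ that vanishes for fermions. Haldane's {\it exclusion statistics} \cite{Hal} is defined by counting states: each added particle of species $j$ removes $g_{ij}$ states from species $i$. The second notion leads to an ideal gas whose thermodynamics is known exactly \cite{Wu}, while the first gives an unsolved many-body problem. It is therefore useful to know how far the two agree.

They agree in the lowest Landau level \cite{LLL}, and they can be matched at the level of the second virial coefficient \cite{MS}. Chen and Ng \cite{CN} took up the question in relativistic field theory, where anti-anyons are present. Working to first order in $\alpha$ and in the non-relativistic limit, they found that the particle density is that of an exclusion gas with parameter $\alpha$. They also suggested that their second virial coefficient, $\frac14-\frac12\alpha$, might be exact. The second-order pressure is known for non-relativistic spinless anyons of one species \cite{DO,EV}, and it departs from the exclusion form. Relativistic results include a low-momentum approximation with a Maxwell term \cite{BCS}, and the solution of the non-abelian theory in the planar limit \cite{planar,dense}. The planar limit omits two of the three second-order diagrams, and to our knowledge the relativistic second-order pressure has not been computed. In this Letter we compute it, with no restriction on $T/M$ or $\mu/M$, and compare it with exclusion statistics. The main results are Eqs.(\ref{main}), (\ref{g}) and (\ref{h}).

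The Euclidean lagrangian is
\begin{equation}
{\cal L}=\bar\psi[\gamma_\mu(\partial_\mu-ia_\mu)+m]\psi
-\frac{i}{4\pi\alpha_0}\epsilon_{\mu\nu\lambda}a_\mu\partial_\nu a_\lambda\;,
\end{equation}
with $\gamma_\mu\gamma_\nu=\delta_{\mu\nu}+i\epsilon_{\mu\nu\lambda}\gamma_\lambda$ and $m>0$. The sign convention for $\alpha_0$ is that of Ref.\cite{CN}, but either sign is allowed. As in that work, we first omit the tadpole diagrams. The mean statistical magnetic field then vanishes, as it does in a neutralizing background. The tadpoles are restored at the end.

We write $\kappa_0=2\pi\alpha_0$, $\hat p=\gamma_\mu p_\mu$, $d(p)=p^2+m^2$ and $\int_p=T\sum_{p_0}\int d^2{\bf p}/(2\pi)^2$, and we regulate by dimensional reduction. The fermion propagator is $S=(m-i\hat p)/d$, with $p_0=(2n+1)\pi T+i\mu$. The gauge propagator is $D_{\mu\nu}=\kappa_0\epsilon_{\mu\nu\lambda}q_\lambda/q^2$ in the Landau gauge. In the light-cone gauge used for the planar theory \cite{planar} it is $\kappa_0\epsilon_{\mu\nu\lambda}\xi_\lambda/q^-$, where $\xi=(0,1,i)$ and $q^-=\xi\cdot q$. The two differ by terms proportional to $q_\mu$ or $q_\nu$, which drop out of the sum over insertions on a closed fermion loop. With $\langle X\rangle=\tr(\hat\xi X)$, any $2\times2$ matrices obey
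\begin{gather}
\epsilon_{\mu\nu\lambda}\xi_\lambda\,\gamma_\mu X\gamma_\nu=i\big(\hat\xi\tr X-\langle X\rangle\big)\;,\qquad
\langle X\hat\xi Y\rangle=\langle X\rangle\langle Y\rangle\;,\nonumber\\
\epsilon_{\mu\nu\lambda}\xi_\lambda\tr(\gamma_\mu X)\tr(\gamma_\nu Y)=-i\langle XY-YX\rangle\;.
\label{fierz}
\end{gather}

Let $\beta=1/T$ and $z=e^{\beta\mu}$, and define
\begin{equation}
\Lambda_\pm(\epsilon)=T\ln(1+z^{\pm1}e^{-\beta\epsilon})\;,\qquad f_\pm=-\partial_\epsilon\Lambda_\pm\;,
\end{equation}
with $\Lambda=\Lambda_++\Lambda_-$ and $f=f_++f_-$. When no argument is shown, these functions are evaluated at the mass. The free pressure is $P_0=\int_p\ln d$, whose thermal part is $\int_m^\infty d\epsilon\,\epsilon\Lambda(\epsilon)/2\pi$. We also need
\begin{equation}
I=\int_p\frac1d=I_0+I_T\;,\quad I_0=-\frac{m}{4\pi}\;,\quad I_T=-\frac{\Lambda}{4\pi}\;,\quad
J=\int_p\frac1{d^2}=\frac{1-f}{8\pi m}\;.
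\end{equation}

In the light-cone gauge, Eq.(\ref{fierz}) gives the self-energy
\begin{equation}
\Sigma(p)=\int_kD_{\mu\nu}(p-k)\gamma_\mu S(k)\gamma_\nu
=2\kappa_0\Big[I_>(p)+\frac{im\hat\xi}{p^-}\big(I-I_>(p)\big)\Big]\;,
\end{equation}
where $I_>(p)=\int_k k^-/[(k^--p^-)d(k)]$. The two-loop pressure is therefore
\begin{equation}
P_1=\frac12\int_p\tr S\Sigma=2\kappa_0mI^2\;,
\end{equation}
as in Ref.\cite{CN}.

There are three diagrams at the next order: a fermion loop with two nested gauge lines, a fermion loop with two crossed gauge lines, and a ring of two fermion loops. The first is the planar one. From $\tr S^2=(4m^2-2d)/d^2$, $\langle S\rangle=-2ip^-/d$ and $\langle S^2\rangle=-4imp^-/d^2$ we get
\begin{equation}
P_a=-\frac12\int_p\tr(S\Sigma)^2=\kappa_0^2\Big[-8m^2I^2J+4\int_p\frac{I_>^2}{d}\Big]\;.
\label{Pa}
\end{equation}

In the crossed diagram the fermion momenta obey $p_1+p_3=p_2+p_4=Q$. The denominators of the gauge lines multiply to $(p_4^--p_1^-)(p_1^--p_2^-)=p_1^-p_3^--p_2^-p_4^-$. Put $N_i=m-i\hat p_i$ and $d_i=d(p_i)$, and abbreviate $\langle N_iN_jN_k\rangle$ as $\langle ijk\rangle$. Then
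\begin{equation}
P_b=-\frac{\kappa_0^2}{4}\int_{p_1,p_2,p_3}\frac{X}{(p_1^-p_3^--p_2^-p_4^-)\,d_1d_2d_3d_4}\;,
\end{equation}
where, by Eq.(\ref{fierz}),
\begin{align}
X&=\epsilon_{\mu\nu\lambda}\xi_\lambda\,\epsilon_{\rho\sigma\tau}\xi_\tau
\tr(\gamma_\mu N_1\gamma_\rho N_2\gamma_\nu N_3\gamma_\sigma N_4)\nonumber\\
&=\langle214\rangle\langle3\rangle-\langle321\rangle\langle4\rangle
+\langle432\rangle\langle1\rangle-\langle143\rangle\langle2\rangle\;.
\end{align}
The traces are $\langle i\rangle=-2ip_i^-$ and
\begin{align*}
\langle ijk\rangle=-2i\big[&m^2(p_i^-+p_j^-+p_k^-)-p_i^-\,p_j\!\cdot\! p_k+p_j^-\,p_i\!\cdot\! p_k-p_k^-\,p_i\!\cdot\! p_j\\
&+m\,\xi\cdot(p_i\times p_j+p_i\times p_k+p_j\times p_k)\big]\;.
\end{align*}
The part of $X$ linear in $m$ is odd under $p_1\leftrightarrow p_3$ and integrates to zero. The rest is
\begin{align}
&8\big[p_2^-p_4^-(m^2+p_1\cdot p_3)-p_1^-p_3^-(m^2+p_2\cdot p_4)\big]\nonumber\\
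&\quad=4\big[(Q^2+4m^2)(p_2^-p_4^--p_1^-p_3^-)-p_2^-p_4^-(d_1+d_3)+p_1^-p_3^-(d_2+d_4)\big]\;.
\end{align}
In the first term the gauge denominators cancel. In the term containing $d_3$, the integrals over $p_2$ and $p_4$ each give $I_>(p_1)$, and the other three terms are equal to it by symmetry. Hence
\begin{equation}
P_b=\kappa_0^2\Big[\int_Q(Q^2+4m^2)C^2-4\int_p\frac{I_>^2}{d}\Big]\;,\qquad
C(Q)=\int_p\frac1{d(p)d(Q-p)}\;.
\label{Pb}
\end{equation}
All dependence on $\xi$ cancels between Eqs.(\ref{Pa}) and (\ref{Pb}), as gauge invariance requires.

For the ring we use the Landau gauge. Let $d_\pm=d(k\pm q/2)$, $B(q)=\int_k1/(d_+d_-)$ and $\Theta_{\mu\nu}=\int_kk_\mu k_\nu/(d_+d_-)$. The polarization tensor is
\begin{equation}
\Pi_{\mu\nu}=\int_k\tr\big[\gamma_\mu S(k+\tfrac q2)\gamma_\nu S(k-\tfrac q2)\big]
=K_{\mu\nu}-(q^2\delta_{\mu\nu}-q_\mu q_\nu+2m\epsilon_{\mu\nu\lambda}q_\lambda)B\;,
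\end{equation}
with $K_{\mu\nu}=2I\delta_{\mu\nu}-4\Theta_{\mu\nu}$. This tensor is transverse. Its two other eigenvalues are $K_L=q^2K_{00}/{\bf q}^2$ and $K_T$, the latter belonging to the spatial direction normal to ${\bf q}$. Put $\bar m^2=m^2+q^2/4$. Since $\tr\Theta=I-\bar m^2B$,
\begin{equation}
K_L+K_T=2I+4\bar m^2B\;,\qquad K_LK_T=4I^2+8(\bar m^4B^2-\tr\Theta^2)\;.
\label{K}
\end{equation}
On the plane transverse to $q$, the propagator is $\kappa_0/|q|$ times a rotation through a right angle. It follows that
\begin{align}
P_c=\frac14\int_q\tr(D\Pi)^2
&=\frac{\kappa_0^2}{2}\int_q\Big[4m^2B^2-\frac{(K_L-q^2B)(K_T-q^2B)}{q^2}\Big]\nonumber\\
&=\kappa_0^2\int_q\Big[4m^2B^2+IB-\frac{K_LK_T}{2q^2}\Big]\;.
\label{Pc}
\end{align}
Now $\int_qB=I^2$ and $\int_qB^2=\int_QC^2$, so the three diagrams add up to
\begin{equation}
P_2=\kappa_0^2\big[I^3-8m^2I^2J+W\big]\;,\qquad
W=\int_Q(Q^2+8m^2)C^2-\int_q\frac{K_LK_T}{2q^2}\;.
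\label{P2}
\end{equation}
The last integral is infrared finite, because $K_T=O({\bf q}^2)$ at $q_0=0$.

We next pass to physical parameters. In the vacuum $2mB(0)=1/4\pi$, so the odd part of $\Pi$ changes the long-distance statistical parameter to $\alpha$, where
\begin{equation}
\frac1\alpha=\frac1{\alpha_0}-\frac12\;.
\end{equation}
Higher loops do not alter this relation \cite{CH}. With $\kappa=2\pi\alpha$ we have $\kappa_0=\kappa-\kappa^2/4\pi+\dots$. Let $M$ be the pole mass and write $m=M+\delta_1+\delta_2$. The counterterms are fixed by requiring that no correction linear in the distribution functions remain, which gives $\delta_1=-2\kappa_0I_0$. From here on $M$ replaces $m$ in all integrals. Expanding $P_0+P_1$ about $M$ adds to $P_2$ the terms
\[
2MI\delta_2+(I-2M^2J)\delta_1^2+2\kappa_0\delta_1(I^2-4M^2IJ)\;.
\]
All terms containing $J$ combine into $-8\kappa^2M^2JI_T^2$. The remaining ones, together with $\kappa^2I^3$, give $\kappa^2(I_T^3-I_0I_T^2)$ plus terms of order zero and one in $I_T$. Dropping the vacuum pressure, we find
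\begin{equation}
P=P_0+2\kappa MI_T^2+\kappa^2\Big[I_T^3+\frac M\pi\Big(f-\frac54\Big)I_T^2+W\Big]\;,
\label{Pren}
\end{equation}
where the parts of $W$ of order zero and one in the distribution functions are to be removed.

To make $W$ explicit we replace $1/q^2$ by $1/(q^2+\eta^2)$, and let $\eta\to0$ at the end. By Eq.(\ref{K}),
\begin{gather}
W=\int_{p_1,p_2,p_3}\frac{\cal N}{d_1d_2d_3d_4}-\int_q\frac{2I^2}{q^2+\eta^2}\;,\nonumber\\
{\cal N}=(p_1+p_3)^2+8M^2-4\,\frac{\bar m^4-(k\cdot k')^2}{q^2+\eta^2}\;,
\label{N}
\end{gather}
with $p_4=p_1+p_3-p_2$, $q=p_1-p_2$, $k=(p_1+p_2)/2$ and $k'=(p_3+p_4)/2$. The frequency sums are done by the standard cutting rule \cite{cut}. One sums over all sets of lines whose removal leaves the diagram connected, puts those lines on shell with their distribution functions, and takes the real part of the remaining vacuum integral. A cut fermion line carries the measure
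\begin{equation}
\int d\rho\;G(p)=-\sum_\pm\int\frac{d^2{\bf p}}{(2\pi)^2\,2\epsilon}\,f_\pm(\epsilon)\,G(\pm i\epsilon,{\bf p})\;,\qquad\int d\rho=I_T\;,
\end{equation}
where $\epsilon^2={\bf p}^2+M^2$. Terms with one cut fermion line are a constant times $I_T$ by Lorentz invariance, and $\delta_2$ removes them. The vacuum part of $\int_q1/(q^2+\eta^2)$ vanishes with $\eta$.

Consider two cut fermion lines, with momenta $p$ and $p'$. Put $s=-(p+p')^2$ and $u=-(p-p')^2=4M^2-s$. Let $F(s)$ be the real part of the vacuum value of $B$ at $q^2=-s$. With $k=\sqrt{\epsilon^2-M^2}$,
\begin{equation}
F(4\epsilon^2)=\frac{\artanh(M/\epsilon)}{8\pi\epsilon}\;,\qquad
F(-4k^2)=\frac{\arctan(k/M)}{8\pi k}\;.
\end{equation}
The coefficient of $d\rho\,d\rho'$ in $W$ has three parts.

The first part comes from $\int_Q(Q^2+8M^2)C^2$. The cuts $(1,3)$ and $(2,4)$ each give $(8M^2-s)F(s)$. For the cut $(1,2)$ the numerator is $d_3+2p\cdot p_3+6M^2$, and $p_3$ may be replaced by $(p'-p)/2$ in the linear term. This cut and the three equivalent ones bring the total to
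\begin{equation}
2(8M^2-s)F(s)+4\big[I_0+(6M^2+u/2)F(u)\big]\;.
\label{A1}
\end{equation}

The second part comes from $K_LK_T$ with both cuts in the same loop, so that $q^2=-u$ and $4\bar m^2=s$. In the uncut loop $K_L=K_T=I_0+sF(u)/2$. The first of Eqs.(\ref{K}) then gives
\begin{equation}
\frac{s}{2u}\Big[I_0+\frac s2F(u)\Big]\;.
\label{A2}
\end{equation}

The third part has one cut in each loop. Let $\Delta_1=q^2+2p\cdot q$, $\Delta_2=q^2-2p'\cdot q$ and $\delta=(\Delta_1+\Delta_2)/2$. For the cut in which the loop momenta are $p+q/2$ and $p'-q/2$, the numerator $4[\bar m^4-(k\cdot k')^2]$ equals $(s+\delta)(u+q^2-\delta)$. The four such cuts give
\begin{equation}
-2\,{\rm Re}\int\frac{d^3q}{(2\pi)^3}\,
\frac{su+sq^2+(u-s)\delta+q^2\delta-\delta^2}{(q^2+\eta^2)\Delta_1\Delta_2}+(s\leftrightarrow u)\;.
\label{box}
\end{equation}
The term $(u-s)\delta$ cancels against its image under $s\leftrightarrow u$. As $\eta\to0$, the terms $sq^2$, $q^2\delta$ and $\delta^2$ integrate to $sF(s)$, $I_0$ and $sI_0/4M^2$ respectively. The last value follows on projecting $q$ along $p$ in $\Delta_2/\Delta_1$, and along $p'$ in $\Delta_1/\Delta_2$. The term $su$ multiplies a triangle integral. With $m_x^2=M^2-x(1-x)s-i0$, that integral is
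\begin{equation}
\int_0^1\frac{dx}{8\pi\eta\,m_x(\eta+2m_x)}
=\frac1{16\pi\eta}\int_0^1\frac{dx}{m_x^2}-\frac1{8\pi Mu}+O(\eta)\;.
\end{equation}
The real part of $\int dx/m_x^2$ is $-\artanh(k/\epsilon)/k\epsilon$ at $s=4\epsilon^2$, and is the opposite at $s=-4k^2$. The poles in $\eta$ therefore cancel, and Eq.(\ref{box}) becomes
\begin{equation}
\frac{3M}{2\pi}-2sF(s)-2uF(u)\;.
\label{A3}
\end{equation}
Adding Eqs.(\ref{A1}), (\ref{A2}), (\ref{A3}) and the constant $-5M/4\pi$ from Eq.(\ref{Pren}), we obtain
\begin{equation}
{\cal A}(s)=4uF(s)+\Big(24M^2+\frac{s^2}{4u}\Big)F(u)-\frac{Ms}{8\pi u}-\frac{3M}{4\pi}\;.
\label{A}
\end{equation}

The line $1/(q^2+\eta^2)$ can also be cut, and this leaves a finite remainder. The cut contributes $-\frac12\int d^2{\bf q}\,K_LK_T/[(2\pi)^2\omega(e^{\beta\omega}-1)]$, evaluated at $q_0=i\omega$ with $\omega^2={\bf q}^2+\eta^2$. Since $K_L$ vanishes on the light cone, only $\omega\sim\eta$ survives. There the Bose factor is $T/\omega$, and the vacuum part of $K$ is negligible. For such soft $q$,
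\[
B=-\int d\rho\,\frac{q^2}{2(p\cdot q)^2}\;,\qquad
K_T=\int d\rho\,\Big[2+\frac{2p_T^2q^2}{(p\cdot q)^2}\Big]\;.
\]
Put $w=|{\bf q}|/\omega$, $v=|{\bf p}|/\epsilon$ and $R=\sqrt{1-v^2w^2}$. The angular averages give
\[
K_T=\int d\rho\,\frac2{w^2}\Big[1-\frac{1-w^2}{R}\Big]\;,\qquad
K_L+K_T=\int d\rho\,\Big[2+\frac{2(1-v^2)(1-w^2)}{R^3}\Big]\;.
\]
These expressions satisfy $K_L=(1-w^2)\,\partial_w(wK_T)$, and $K_T=2I_T$ at $w=1$. The integrand is thus a total derivative, and the cut equals
\begin{equation}
-\frac T{4\pi}\int_0^1\frac{w\,dw}{1-w^2}\,K_LK_T=-\frac{T}{2\pi}I_T^2\;.
\end{equation}

Finally, the four ways of cutting three fermion lines are equal by the symmetry of ${\cal N}$. The pressure through second order is therefore
\begin{align}
P=P_0+\frac{\alpha M\Lambda^2}{4\pi}+4\pi^2\alpha^2\Big[&I_T^3+\frac{2Mf-T}{2\pi}I_T^2+\int d\rho\,d\rho'\,{\cal A}(s)\nonumber\\
&+4\lim_{\eta\to0}{\rm PV}\!\int d\rho_1d\rho_2d\rho_3\,\frac{\cal N}{d_4}\Big]\;,
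\label{main}
\end{align}
where PV denotes the principal value. No ultraviolet divergence remains, since every integral is cut off by distribution functions.

We can now make the comparison with exclusion statistics. As in Ref.\cite{CN}, we treat anyons and anti-anyons as two species and let only states of equal energy exclude one another. We keep the relativistic density of states, however, and allow the parameters to depend on energy. Charge conjugation gives $g_{++}=g_{--}=1-g(\epsilon)$ and $g_{+-}=g_{-+}=-h(\epsilon)$. Wu's equations \cite{Wu} then read
\begin{equation}
P_{\rm ex}=T\int_M^\infty\frac{\epsilon\,d\epsilon}{2\pi}(\ell_++\ell_-)\;,\qquad
e^{\ell_\pm}-1=z^{\pm1}e^{-\beta\epsilon}\,e^{g\ell_\pm+h\ell_\mp}\;.
\label{Wu}
\end{equation}
To first order, $T\ell_\pm=\Lambda_\pm+f_\pm(g\Lambda_\pm+h\Lambda_\mp)$, with all functions taken at energy $\epsilon$. Choose
\begin{equation}
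g(\epsilon)=h(\epsilon)=\frac{\alpha M}{\epsilon}\;.
\label{first}
\end{equation}
The correction to the pressure is then $(\alpha M/2\pi)\int_M^\infty d\epsilon\,f(\epsilon)\Lambda(\epsilon)=\alpha M\Lambda^2/4\pi$, which is the first-order term of Eq.(\ref{main}). At this order the two gases have the same pressure at every $T$ and $\mu$, and hence the same thermodynamics \cite{note1}.

At second order we fix $g$ and $h$ by matching the terms quadratic in the Boltzmann factors. In Eq.(\ref{Wu}) the corrections of this kind are
\[
\frac{T}{2\pi}\int_M^\infty d\epsilon\,\epsilon\,e^{-2\beta\epsilon}\big[(z^2+z^{-2})g+2h\big]\;.
\]
On the field theory side, integration over the total momentum of the pair and over its two-body phase space gives, for any function $G(s)$,
\[
\int d\rho\,d\rho'\,G\;\to\;\frac{T}{8\pi^2}\int_M^\infty d\epsilon\,e^{-2\beta\epsilon}
\big[(z^2+z^{-2})G(4\epsilon^2)+2G(-4k^2)\big]\;.
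\]
The term $TI_T^2$ has the same form, with $G$ replaced by $2(\epsilon-M)$. Thus $\epsilon g=\alpha M+\alpha^2[\pi{\cal A}(4\epsilon^2)+M-\epsilon]$, and $\epsilon h$ is the same with ${\cal A}(-4k^2)$. Explicitly,
\begin{align}
g=\frac{\alpha M}{\epsilon}+\frac{\alpha^2}{\epsilon}\Big[&\frac M4-\epsilon+\frac{M\epsilon^2}{8k^2}
+\frac{24M^2-\epsilon^4/k^2}{8k}\arctan\frac kM-\frac{2k^2}{\epsilon}\artanh\frac M\epsilon\Big]\;,
\label{g}\\
h=\frac{\alpha M}{\epsilon}+\frac{\alpha^2}{\epsilon}\Big[&\frac M4-\epsilon+\frac{Mk^2}{8\epsilon^2}
+\frac{24M^2+k^4/\epsilon^2}{8\epsilon}\artanh\frac M\epsilon+\frac{2\epsilon^2}{k}\arctan\frac kM\Big]\;.
\label{h}
\end{align}
For $k\ll M$ these reduce to
\begin{equation}
g=\alpha+\frac{13}{6}\alpha^2\;,\qquad h=\alpha+\alpha^2\Big(3\ln\frac{2M}{k}+\frac54\Big)\;.
\label{thr}
\end{equation}
The two parameters are no longer equal, and the one linking anyons to anti-anyons runs with the momentum \cite{note2}.

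With $g$ and $h$ fixed, the three-particle terms provide a test of exclusion statistics. We make the test in the non-relativistic limit, $\beta M\to\infty$ at fixed $x=ze^{-\beta M}$, where anti-anyons disappear and $P$ is of order $MT^2$. The terms $I_T^3$ and $TI_T^2$ in Eq.(\ref{main}) are then negligible. The terms containing ${\cal A}$ and $f$ combine with the first-order term to give
\begin{equation}
P_0+\frac{M}{4\pi}(g+g^2f)\Lambda^2\;,\qquad g=\alpha+\frac{13}6\alpha^2\;.
\label{Pex}
\end{equation}
This is the expansion of Eq.(\ref{Wu}) for one species through second order. Any discrepancy must therefore come from the triple cut. There the piece $(p_1+p_3)^2+4M^2$ of ${\cal N}$ is of order $MT$ and can be dropped. What remains is the triple cut of $\kappa^2\int_q(4M^2B^2-K_LK_T/2q^2)$, which involves thermal momenta only.

The non-relativistic form of this ring was evaluated in Ref.\cite{EV}. We give a short derivation for completeness. Expand the distribution function in Boltzmann factors, whose densities are $n_j=(-1)^{j-1}MTx^j/2\pi j$. With $y=\beta{\bf q}^2/2M$, the Gaussian integrals give
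\begin{gather*}
4M^2B=K_L=-\beta\sum_jjn_j\phi_j\;,\qquad K_T=-\frac1M\sum_jn_j(1-\phi_j)\;,\\
\phi_j=\frac1j\int_0^jd\tau\,e^{iq_0\beta\tau-y\tau(j-\tau)/j}\;.
\end{gather*}
The ring becomes $(\pi\alpha^2/2M)\sum_{j,l}c_{jl}n_jn_l$, where
\begin{equation}
c_{jl}=\int_0^\infty dy\Big[\Big(1+\frac{\sigma}{2y}\Big)\Phi-\frac{E_j+E_l}{2y}\Big]\;,\qquad\sigma=\frac1j+\frac1l\;.
\label{cdef}
\end{equation}
Here the frequency sums are
\[
E_j=\sum_{q_0}j\phi_j=\sum_{i=0}^{j-1}e^{-yi(j-i)/j}\;,\qquad
\Phi=\sum_{q_0}jl\,\phi_j\phi_l=\sum_r\int d\tau\,e^{-yU_r}\;.
\]
In $\Phi$, the integer $r$ labels the segment $\tau-\tau'=r$ of the rectangle $0\le\tau\le j$, $0\le\tau'\le l$, and $U_r=\tau(j-\tau)/j+\tau'(l-\tau')/l$. Along each segment $U_r''=-2\sigma$ and $U_r'^2=4\sigma(\bar U_r-U_r)$, with $\bar U_r=(j-r)(l+r)/(j+l)$. Now integrate $(U_r'e^{-yU_r})'$ over all the segments. The end points add up to $-2(E_j+E_l)$, so
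\[
E_j+E_l=\sigma\Big[\Phi+2y\,\partial_y\Phi+2y\sum_r\bar U_r\int d\tau\,e^{-yU_r}\Big]\;.
\]
Substituting this in Eq.(\ref{cdef}) and using $\Phi=jl$ at $y=0$, we find
\begin{equation}
c_{jl}=j+l+\sum_{r\ne0,\,j-l}\frac{r(r-j+l)}{jl}\int\frac{d\tau}{U_r}\;.
\end{equation}
In particular $c_{11}=2$ and $c_{12}=3$. With $L=\ln(2+\sqrt3)/\sqrt3$ we also have $c_{13}=4-L/2$ and $c_{22}=4+L$.

The double cut of this convergent ring contains no scale. It is therefore a constant times $(\sum_jn_j)^2$, and the constant is $c_{11}$. Subtracting it leaves the triple cut, so that
\begin{equation}
P-P_{\rm ex}=\frac{\pi\alpha^2}{2M}\sum_{j,l}(c_{jl}-2)n_jn_l=-\frac{\alpha^2MT^2}{8\pi}x^3+O(x^4)\;.
\label{diff}
\end{equation}
In any gas of the form (\ref{Wu}) with continuous $g$, the $x^2$ and $x^3$ terms depend in this limit on $g(M)$ alone, and the $x^2$ term fixes its value. Hence no choice of $g(\epsilon)$ and $h(\epsilon)$ reproduces the second-order pressure.

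To obtain the virial expansion, write $\beta P=n\sum_jB_j(n\lambda^2)^{j-1}$, with density $n$ and $\lambda^2=2\pi\beta/M$. Eq.(\ref{Pex}) alone gives $B_2=\frac14-\frac12g$ and $B_3=\frac1{36}$. Including Eq.(\ref{diff}), we have
\begin{equation}
B_2=\frac14-\frac\alpha2-\frac{13}{12}\alpha^2+O(\alpha^3)\;,\qquad
B_3=\frac1{36}+\frac{\alpha^2}{2}+O(\alpha^3)\;.
\end{equation}
The first-order value of $B_2$ is thus not exact \cite{note3}.

It remains to restore the tadpoles, again for arbitrary $T/M$ and $\mu/M$. In a uniform field $b>0$ the Landau levels are $\epsilon^2=M^2+2\nu b$, with $\nu\ge0$ for particles and $\nu\ge1$ for anti-particles. The vacuum Hall term only turns $\kappa_0$ into $\kappa$ in the Chern-Simons action, if $\mu$ is taken conjugate to the anyon number. By the Euler-Maclaurin formula, the rest of the one-loop pressure is
\[
P_0+\frac{b}{4\pi}(\Lambda_+-\Lambda_-)+\frac12\chi b^2+\dots\;,\qquad\chi=-\frac{1-f}{12\pi M}\;.
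\]

The two-loop diagram is needed to first order in $b$. Its Schwinger phases cancel, and the translation-invariant part of the propagator changes by $bS'$, with $S'\propto(M\gamma_0-ip_0)/d^2$. Since $\langle S'\rangle=0$, Eq.(\ref{fierz}) shows that $P_1$ changes by $2\kappa b\int_pI_>\tr S'$. Angular integration gives $I_>=-[\epsilon+\Lambda(\epsilon)]/4\pi$. The frequency sum of $\tr S'$ depends on $\epsilon$ only, so it is fixed by $\int_p\tr S'=\partial_M(\Lambda_+-\Lambda_-)/4\pi$. Consequently
\[
2\kappa\int_pI_>\tr S'=-\frac{\alpha}{4\pi}\int_M^\infty d\epsilon\,[\epsilon+\Lambda(\epsilon)]\,\partial_\epsilon(f_+-f_-)
=\frac{\alpha}{4\pi}(f_+-f_-)(M+\Lambda+T)\;.
\]
The counterterm $\delta_1$ cancels the term proportional to $M$, and the magnetization at $b=0$ is
\begin{equation}
{\cal M}=\frac1{4\pi}\big[\Lambda_+-\Lambda_-+\alpha(f_+-f_-)(\Lambda+T)\big]\;.
\end{equation}
The pressure without a background is the stationary value of $P(\mu+a,b)+ab/\kappa$ with respect to $b$ and the constant potential $a$. To leading order $b=-\kappa n$ and $a=-\kappa{\cal M}$, where $n=\partial_\mu P$. One must therefore add to Eq.(\ref{main})
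\begin{equation}
\Delta P=-\kappa n{\cal M}+\kappa^2\Big[\frac12{\cal M}^2\partial_\mu n+n{\cal M}\,\partial_\mu{\cal M}+\frac12\chi n^2\Big]\;.
\label{tad}
\end{equation}
Eqs.(\ref{main}) and (\ref{tad}) together give the complete second-order pressure of the isolated relativistic gas.

This allows a check against independent results. In the non-relativistic limit $n=M\Lambda(1+\alpha f)/2\pi$ to first order, and
\begin{align*}
P&=P_0+\frac M{4\pi}\Big[\alpha\Lambda^2+\alpha^2\Big(\frac76\Lambda^2+\Lambda^2f+T\Lambda f\Big)\Big]+P_{\log}\;,\\
\Delta P&=-\frac M{4\pi}\Big[\alpha\Lambda^2+\alpha^2\Big(\frac16\Lambda^2+\frac{13}{12}\Lambda^2f+T\Lambda f\Big)\Big]\;,
\end{align*}
where $P_{\log}=(\pi\alpha^2/2M)\sum_{j,l}(c_{jl}-j-l)n_jn_l$. The first-order terms cancel, so the identification $g=\alpha$ holds only at zero mean field. The sum is
\begin{equation}
P+\Delta P=P_0+\frac{\alpha^2M\Lambda^2}{4\pi}\Big(1-\frac f{12}\Big)+P_{\log}\;,
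\end{equation}
which gives
\begin{equation}
B_2=\frac14-\frac{\alpha^2}2\;,\qquad B_3=\frac1{36}+\frac{\alpha^2}{12}\;,\qquad
B_4=\frac{\alpha^2}{16}\Big[\frac{\ln(2+\sqrt3)}{\sqrt3}-1\Big]\;.
\end{equation}
These are the known coefficients of non-relativistic anyons near the fermion point \cite{ASWZ,DO,EV}. The agreement of $B_2$ requires the value $13/6$ in Eq.(\ref{thr}), which we obtained from the relativistic amplitude (\ref{A}) without using those results.

\begin{thebibliography}{99}
\bibitem{note3} In terms of the bare parameter, $B_2=\frac14-\frac12\alpha_0-\frac43\alpha_0^2$ through second order. An ad hoc redefinition of the coupling could remove the quadratic term of $B_2$, but not that of $B_3$.
\end{thebibliography}

\end{document}
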